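\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ul}{\mathfrak{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\otvn}{\mathbin{\overline{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
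\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Injective dilations of selfadjoint Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any Hilbert space. We show that every weak* continuous semigroup of selfadjoint normal unital completely positive maps on $\B(H)$ dilates to a group of trace preserving $*$-automorphisms of $\LL^\infty(\Omega)\otvn\B(H)$. If $H$ is separable, the semigroup is the average of the conjugations by a Brownian motion in the unitary group. Arhancet obtained such a dilation for Schur multipliers, and K\"ummerer and Maassen in finite dimension. We also characterize the non-selfadjoint semigroups on $\B(H)$ which admit a dilation. Finally, we prove that no other semifinite factor has injective dilations for all its selfadjoint Markov semigroups. A counterexample on $\LL^\infty([0,1])\ot\mathrm{M}_2$ answers a question of Arhancet on hyperfinite dilations.
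\end{abstract}

\tableofcontents

\section{Introduction}

A dilation exhibits a semigroup of contractions as a compression of a group of isometries, so that problems about the semigroup can be transferred to the group. Semigroups of positive contractions on classical $\LL^p$-spaces, $1<p<\infty$, always have one \cite{Fen97}. The noncommutative situation is less uniform. Junge and Le Merdy \cite{JLM07} found completely positive contractions without isometric dilation. Haagerup and Musat \cite[Theorem 3.4]{HaM11} found a Markov semigroup on a matrix algebra which is not a compression of a group of trace preserving automorphisms.

We study factorizations
\begin{equation}\label{dil}
T_t=\E U_tJ,\qquad t\geq0,
\end{equation}
of a Markov semigroup on a semifinite von Neumann algebra $M$. Here $J$ is a trace preserving embedding of $M$ in an algebra $N$, $\E$ is the conditional expectation, and $(U_t)_{t\in\R}$ is a weak* continuous group of trace preserving $*$-automorphisms of $N$. Arhancet \cite[Theorem 5.2]{Arh} obtained \eqref{dil} with $N=\LL^\infty(\Omega)\otvn\B(\LL^2(X))$ for the selfadjoint Schur multipliers with symbols $\e^{-t\norm{\alpha_x-\alpha_y}^2}$. The distinctive feature of his result is that $N$ is injective, as required in Pisier's theory of vector-valued noncommutative $\LL^p$-spaces \cite{Pis98}. The proof starts from the formula for the symbols.

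Our main result (Theorem \ref{Th-main}) removes the Schur multiplier assumption and keeps the conclusion: \emph{every selfadjoint Markov semigroup on $\B(H)$ has a dilation on $\LL^\infty(\Omega)\otvn\B(H)$.} Nothing is assumed about the generator or the dimension of $H$. More precisely, $T_t(x)$ is the expectation of $V_txV_t^*$ for a unitary process $(V_t)$ with stationary independent increments. When $H$ is separable, this process has continuous paths, and a theorem of Tsirelson shows that it is driven by Gaussian white noise (Corollary \ref{Cor-Gauss}). The Markov dilations of \cite{Arh} extend to the same generality (Theorem \ref{Th-Markov}).

Without selfadjointness we obtain necessary and sufficient conditions (Theorem \ref{Th-description}). A Markov semigroup on $\B(H)$ has a dilation if and only if each $T_t$ is factorizable. It has one on an algebra $\LL^\infty(\Omega)\otvn\B(H)$, with $J(x)=1\ot x$, if and only if each $T_t$ is a limit of convex combinations of automorphisms.

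Our second main result (Theorem \ref{Th-counter}) shows that $\B(H)$ is the natural limit of the first one. As soon as $M$ has a diffuse noncommutative direct summand, some norm continuous selfadjoint Markov semigroup on $M$ has no injective dilation. Hence \emph{all selfadjoint Markov semigroups on a semifinite factor have injective dilations if and only if the factor is of type $\mathrm{I}$}. In particular this fails for the hyperfinite $\mathrm{II}_1$ factor. Corollary \ref{Cor-class} treats algebras which are not factors. Arhancet asked, after \cite[Remark 3.10]{Arh19}, whether a semigroup has a hyperfinite dilation whenever each of its members factors through a hyperfinite algebra. Our example on $\LL^\infty([0,1])\ot\mathrm{M}_2$ gives a negative answer.

Let us compare with earlier work. For $\dim H<\infty$, dilations on $\LL^\infty(\Omega)\otvn\B(H)$ were completely described by K\"ummerer and Maassen \cite{KuM87}. Theorem \ref{Th-main} and the second part of Theorem \ref{Th-description} are infinite-dimensional versions of their results. See also \cite{AlF87} for dilations built from classical stochastic differential equations. In infinite dimension the unitary group is not compact, and the generator is in general unbounded. A preprint of Das \cite{Das10} treats selfadjoint semigroups on $\B(H)$ for separable $H$. Its theorem gives a Hudson--Parthasarathy dilation on a Fock space, and asserts neither the commutativity of the noise nor the existence of an invariant trace. Dilations of a \emph{single} map on $\B(H)$ are studied in \cite{Duq22} and characterized in \cite{DLM23,CTT24}. The first part of Theorem \ref{Th-description} is the analogue of the main theorem of \cite{Arh19}, which requires an invariant faithful normal state. Finally, Junge, Ricard and Shlyakhtenko \cite{JRS} announced Markov dilations for all selfadjoint Markov semigroups on finite algebras, by means of free probability. By Theorem \ref{Th-counter}, non-injective algebras are unavoidable there, even if $M$ is of type I.

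\paragraph{Structure of the paper} Section \ref{sec-prelim} fixes the terminology. Section \ref{sec-cocycles} contains our main tool, a compactness property of unitary cocycles. We apply it to general semigroups in Section \ref{sec-description} and to selfadjoint ones in Sections \ref{sec-main} and \ref{sec-Markov}. The counterexamples occupy Section \ref{sec-counter}. Section \ref{sec-appl} records a consequence for functional calculus.

\section{Preliminaries}\label{sec-prelim}

All traces are normal, semifinite and faithful. The algebra $\B(H)$ carries its usual trace $\tr$, and $S^p_H$ is the Schatten class. We write $\Ad(u)(x)=uxu^*$.

\paragraph{Markov semigroups} A \emph{Markov map} on $(M,\tau)$ is a normal unital completely positive trace preserving map. It induces a contraction on $\LL^2(M)$, and it is \emph{selfadjoint} if this contraction is. A \emph{Markov semigroup} is a weak* continuous semigroup $(T_t)_{t\geq0}$ of Markov maps with $T_0=\Id$. It is strongly continuous on $\LL^2(M)$. So Hille's exponential formula gives, for any $t\geq0$,
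\begin{equation}\label{Hille}
\exp\big(-\tfrac th(\Id-T_h)\big)\xrightarrow[h\to0]{}T_t\qquad\text{strongly on }\LL^2(M).
\end{equation}

\paragraph{Dilations} An \emph{embedding} $J\colon M\to N$ is a normal unital trace preserving $*$-homomorphism. Its trace adjoint $J^*\colon N\to M$ is the associated conditional expectation. A Markov map is \emph{factorizable} through $N$ if it equals $J_0^*J_1$ for two embeddings $J_0,J_1\colon M\to N$. A \emph{dilation} is a triple $(N,U,J)$ as in \eqref{dil}, with $\E=J^*$. The embeddings $\pi_t=U_tJ$ then satisfy
\begin{equation}\label{two-point}
\tau_N\big(\pi_s(x)\pi_t(y)\big)=\tau\big(xT_{t-s}(y)\big),\qquad s\leq t,\quad x,y\in M\cap\LL^2(M).
\end{equation}
Expanding $\E(|\pi_t(x)-\pi_0(x)|^2)$ and using the faithfulness of $\E$, we also get for $x\in M$
\begin{equation}\label{fixed}
T_t(x)=x\ \text{ and }\ T_t(x^*x)=x^*x\quad\Longrightarrow\quad\pi_t(x)=\pi_0(x).
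\end{equation}

A dilation is \emph{injective} if $N$ is injective. It is \emph{essentially commutative} if $N$ is generated by $J(M)$ and the center $Z$ of $N$. Suppose in the latter case that $M$ is a factor. For $z\in Z_+$, the tracial weight $\tau_N(zJ(\cdot))$ is a multiple $\varphi(z)\tau$ of $\tau$, and $\varphi$ is a faithful normal state on $Z$. Hence $N=Z\otvn M$, with trace $\varphi\ot\tau$ and $J(x)=1\ot x$. This is the notion used in \cite{KuM87}.

\paragraph{Tensor products} A \emph{tracial algebra} is a von Neumann algebra $\cA$ with a faithful normal tracial state $\tau_\cA$. On $\cA\otvn\B(H)$ we use the trace $\tau_\cA\ot\tr$, its $\LL^2$-norm $\norm\cdot_2$, and the map $\E=\tau_\cA\ot\Id$. We identify $x\in\B(H)$ with $1\ot x$, and an automorphism $\sigma$ of $\cA$ with $\sigma\ot\Id$. The \emph{coefficients} of $y\in\cA\otvn\B(H)$ are the elements $(\Id\ot\omega)(y)$ of $\cA$, where $\omega=\la\,\cdot\,\xi,\xi'\ra$ and $\xi,\xi'\in H$. Any embedding $\B(H)\to N$ has the form $x\mapsto1\ot x$ with $N=\cB\otvn\B(H)$, where the relative commutant $\cB$ is a tracial algebra.

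\section{Complements on unitary cocycles}\label{sec-cocycles}

No continuity is required in the next definition.

\begin{defi}
A \emph{L\'evy cocycle} on $H$ consists of a tracial algebra $\cA$, a group $(\sigma_t)_{t\in\R}$ of trace preserving automorphisms of $\cA$, and unitaries $V_t\in\cA\otvn\B(H)$, $t\in\R$, with the following properties.
\begin{enumerate}
\item We have $V_{s+t}=V_s\sigma_s(V_t)$ for all $s,t\in\R$.
\item Let $\cA_-$ and $\cA_+$ be the von Neumann algebras generated by the coefficients of the $V_t$ with $t\leq0$ and with $t\geq0$ respectively. Then $\tau_\cA(ab)=\tau_\cA(a)\tau_\cA(b)$ for $a\in\cA_-$ and $b\in\cA_+$.
\end{enumerate}
The cocycle is \emph{classical} if $\cA$ is commutative. It \emph{represents} the family of Markov maps $x\mapsto\E(V_txV_t^*)$, $t\geq0$. We put $V_{s,t}=V_s^*V_t=\sigma_s(V_{t-s})$.
\end{defi}

We need only one type of example, the compound Poisson construction. Compare \cite{KuM87,FrM89}.

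\begin{example}\label{Ex-Poisson}
Let $\cB$ be a tracial algebra, $u\in\cB\otvn\B(H)$ a unitary and $\lambda>0$. Put $\Phi(x)=\E(uxu^*)$. Let $\beta$ be the right shift on the infinite tensor product $\cB_\infty=\overline{\bigotimes}_{\Z}\cB$, and let $u_k$ be the copy of $u$ in the $k$-th position. Define unitaries $(w_n)_{n\in\Z}$ by $w_0=1$ and $w_{n+1}=w_nu_{n+1}$. Then $w_{m+n}=w_m\beta^m(w_n)$.

Let $\Omega$ be the probability space of a Poisson process of intensity $\lambda$ on $\R$, with time shift $\theta_t$. Let $n_t$ be the number of points in $(0,t]$ if $t\geq0$, and minus the number of points in $(t,0]$ if $t<0$. Then $n_{s+t}=n_s+n_t\circ\theta_s$. On $\cA=\LL^\infty(\Omega)\otvn\cB_\infty$ set
\[
\sigma_t(f\ot b)=\sum_{n\in\Z}1_{\{n_t=n\}}(f\circ\theta_t)\ot\beta^n(b),\qquad V_t=\sum_{n\in\Z}1_{\{n_t=n\}}\ot w_n .
\]
The identities for $w_{m+n}$ and $n_{s+t}$ show that $\sigma$ is a group and that $V_{s+t}=V_s\sigma_s(V_t)$. The algebra $\cA_+$ involves only the positive Poisson points and the positions $k\geq1$, while $\cA_-$ involves only the others. So $V$ is a L\'evy cocycle, which is classical if $\cB$ is commutative. Conditioning on $n_t$ gives, for $t\geq0$,
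\begin{equation}\label{Poisson}
\E(V_txV_t^*)=\e^{-t\lambda(\Id-\Phi)}(x),\qquad\E(V_t)=\e^{-t\lambda(1-\E u)}.
\end{equation}
\end{example}

Ultraproducts are used to build dilations in \cite{Arh19}. Here we take the ultraproduct of the algebras $\cA$ only, and leave $\B(H)$ unchanged. Unitaries could then lose mass in the limit. This is excluded because the limit maps are both unital and trace preserving.

\begin{prop}\label{Prop-limit}
Let $(\cA^i,\sigma^i,V^i)$ be a net of L\'evy cocycles on $H$, representing families $(\Phi^i_t)_{t\geq0}$. Suppose that for each $t\geq0$ the net $(\Phi^i_t)$ converges to a Markov map $\Phi_t$ in the weak operator topology of $\B(S^2_H)$. Let $\ul$ be an ultrafilter refining the order filter. Then $(\Phi_t)_{t\geq0}$ is represented by a L\'evy cocycle $V$ over the tracial ultraproduct $\cA=\prod_\ul\cA^i$. Each coefficient of $V_t$ is the class of the family of corresponding coefficients of the $V_t^i$. If all $V^i$ are classical, so is $V$.
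\end{prop}

\begin{proof}
The letters $p,q$ denote finite rank projections on $H$. Let $y=(y_i)$ be a bounded family with $y_i\in\cA^i\otvn\B(H)$. The elements $(py_ip)_\ul$ of $\cA\ot\B(pH)$ are uniformly bounded and consistent as $p$ varies. Hence they are the corners $p\Lambda(y)p$ of a unique $\Lambda(y)\in\cA\otvn\B(H)$. The map $\Lambda$ is linear, preserves adjoints, and sends a constant family $x\in\B(H)$ to $x$. It intertwines $(\sigma_t^i)_i$ with $\sigma_t=(\sigma_t^i)_\ul$. Moreover $\E\Lambda(y)$ is the weak* limit of $\E y_i$ along $\ul$.

Call a bounded family $z$ \emph{tight} if $\lim_{q\uparrow1}\lim_\ul\norm{(1-q)z_ip}_2=0$ for every $p$. We claim that
\begin{equation}\label{mult}
\Lambda(yz)=\Lambda(y)\Lambda(z)\qquad\text{if $y$ is bounded and $z$ is tight.}
\end{equation}
Indeed, $(py_iqz_ip)_\ul=p\Lambda(y)q\Lambda(z)p$. Therefore
\[
\norm{p\Lambda(yz)p-p\Lambda(y)q\Lambda(z)p}_2\leq\sup_i\norm{y_i}\,\lim_\ul\norm{(1-q)z_ip}_2,
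\]
and it suffices to let $q\uparrow1$.

For $t\geq0$ we have
\begin{align*}
\norm{(1-q)V_t^ip}_2^2&=\tr p-\tr\big(q\Phi^i_t(p)\big)\longrightarrow\tr p-\tr\big(q\Phi_t(p)\big),\\
\norm{(1-q)V_t^{i*}p}_2^2&=\tr p-\tr\big(p\Phi^i_t(q)\big)\longrightarrow\tr p-\tr\big(p\Phi_t(q)\big).
\end{align*}
As $q\uparrow1$, the first limit tends to $0$ because $\Phi_t$ preserves the trace. The second tends to $0$ because $\Phi_t$ is normal and unital. Tightness is preserved by $(\sigma^i_s)_i$, and $V^i_{-t}=\sigma^i_{-t}(V^i_t)^*$. So the families $(\sigma_s^i(V^i_t))$ and their adjoints are tight for all real $s,t$. Constant families are also tight.

Put $V_t=\Lambda((V^i_t)_i)$. By \eqref{mult}, $V_t$ is unitary, $V_{s+t}=V_s\sigma_s(V_t)$, and $V_txV_t^*=\Lambda((V^i_txV_t^{i*})_i)$. The last identity gives $\E(V_txV_t^*)=\Phi_t(x)$ for $t\geq0$ and $x$ of finite rank, hence for all $x$ by normality. Finally, the equality $\tau_\cA(ab)=\tau_\cA(a)\tau_\cA(b)$ passes to the ultraproduct when $a$ and $b$ are $*$-polynomials in the generators of $\cA_-$ and $\cA_+$. It extends to these algebras by weak* density.
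\end{proof}

Continuity of the dilation comes from that of the semigroup.

\begin{lemma}\label{Lemma-dilation}
Let $M$ be a unital von Neumann subalgebra of $\B(H)$ on which $\tr$ is semifinite, and let $(T_t)$ be a Markov semigroup on $(M,\tr)$. Suppose that $T_t(x)=\E(V_txV_t^*)$ for $x\in M$ and $t\geq0$, where $V$ is a L\'evy cocycle. Then $(T_t)$ has a dilation. If $V$ is classical, this dilation is injective. If in addition $M=\B(H)$, it is essentially commutative.
\end{lemma}

\begin{proof}
By the cocycle identity, $U_t=\Ad(V_t)\sigma_t$ is a group of trace preserving automorphisms of $\cA\otvn\B(H)$. Put $\pi_t(x)=U_t(1\ot x)$, and let $N$ be generated by the algebras $\pi_t(M)$, $t\in\R$. Then $N$ is invariant under $U$, the trace is semifinite on $N$, and \eqref{dil} and \eqref{two-point} hold with $J=\pi_0$. For $x\in M\cap S^2_H$,
\begin{equation}\label{increment}
\norm{\pi_t(x)-\pi_s(x)}_2^2=2\norm x_2^2-2\operatorname{Re}\tr\big(x^*T_{|t-s|}(x)\big)\xrightarrow[t\to s]{}0 .
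\end{equation}
Let $D$ be the $*$-algebra generated by these elements $\pi_s(x)$. Telescoping products, we see that $t\mapsto U_t(d)$ is $\norm\cdot_2$-continuous for $d\in D$.

The space $D$ is dense in $\LL^2(N)$. Indeed, if $\zeta\perp D$ and $d\in D$, the normal functional $y\mapsto\la yd,\zeta\ra$ vanishes on $D$, hence on $N$. So $\zeta\perp NJ(p)$ for all finite rank projections $p\in M$, and $\zeta=0$. Thus $U$ is implemented by a strongly continuous unitary group on $\LL^2(N)$, and it is weak* continuous on $N$.

If $\cA$ is commutative, $N$ is the range of a conditional expectation on the injective algebra $\cA\otvn\B(H)$, so it is injective. If also $M=\B(H)$, then $N=(N\cap\cA)\otvn\B(H)$.
\end{proof}

\section{A description of dilatable Markov semigroups}\label{sec-description}

Let $\mathcal C$ be the closed convex hull of $\{\Ad(u):u\in\B(H)\text{ unitary}\}$ for the weak operator topology of $\B(S^2_H)$. By convexity, it is also the closed convex hull for the strong operator topology.

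\begin{thm}\label{Th-description}
Let $(T_t)_{t\geq0}$ be a Markov semigroup on $\B(H)$.
\begin{enumerate}
\item It has a dilation if and only if each $T_h$ is factorizable.
\item It has an essentially commutative dilation if and only if each $T_h$ belongs to $\mathcal C$.
\end{enumerate}
In both cases it is enough to have the condition along a sequence of times $h>0$ tending to $0$. The semigroup is then represented by a L\'evy cocycle, which is classical in the second case.
\end{thm}

\begin{proof}
Let $(e_{kl})$ be a system of matrix units of $\B(H)$, with $0$ among the indices. Let $J_0,J_1\colon\B(H)\to N$ be embeddings. If $v^*v=J_0(e_{00})$ and $vv^*=J_1(e_{00})$ for some $v\in N$, then $u=\sum_kJ_1(e_{k0})vJ_0(e_{0k})$ is unitary and $J_1=\Ad(u)J_0$.

1. Necessity is clear. Conversely, let $T_h=J_0^*J_1$, with $N=\cB\otvn\B(H)$ and $J_0(x)=1\ot x$. As in \cite{HaM11}, we may enlarge $\cB$ to a $\mathrm{II}_1$ factor. Then $J_0(e_{00})$ and $J_1(e_{00})$ are projections of trace $1$ in a factor, so they are equivalent. Hence $T_h(x)=\E(uxu^*)$ for a unitary $u$. By Example \ref{Ex-Poisson}, the semigroup $\exp(-\frac th(\Id-T_h))$ is represented by a L\'evy cocycle. Now apply \eqref{Hille}, Proposition \ref{Prop-limit} and Lemma \ref{Lemma-dilation}.

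2. Suppose that there is a dilation on $Z\otvn\B(H)$ with $Z$ commutative. The projections $J(e_{00})$ and $U_hJ(e_{00})$ are abelian with central support $1$, so they are equivalent. Hence $T_h(x)=\E(\e^{\ii a}x\e^{-\ii a})$ for a selfadjoint $a\in Z\otvn\B(H)$. By Kaplansky's theorem, $a$ is a bounded strong limit of selfadjoint elements $\sum_jz_j\ot a_j$, where $(z_j)$ is a finite partition of $1$ into projections of $Z$. The corresponding maps $\sum_j\tau_Z(z_j)\Ad(\e^{\ii a_j})$ converge to $T_h$. So $T_h\in\mathcal C$.

Conversely, if $T_h\in\mathcal C$, then $T_h$ is a strong limit of convex combinations $\Phi$ of automorphisms. Example \ref{Ex-Poisson}, with $\cB$ commutative and finite-dimensional, represents $\exp(-\frac th(\Id-\Phi))$ by a classical cocycle. These maps converge strongly to $\exp(-\frac th(\Id-T_h))$. We apply Proposition \ref{Prop-limit} to this limit and then to \eqref{Hille}, and conclude with Lemma \ref{Lemma-dilation}.
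\end{proof}

\section{Dilations of selfadjoint Markov semigroups}\label{sec-main}

We begin with a standard form of the Kraus decomposition.

\begin{lemma}\label{Lemma-Kraus}
A selfadjoint Markov map on $\B(H)$ can be written $\Phi(x)=\sum_ja_jxa_j$ with $a_j=a_j^*$ and $\sum_ja_j^2=1$. The selfadjoint operators $\delta_j=[a_j,\cdot\,]$ on $S^2_H$ satisfy
\begin{equation}\label{form}
\sum_j\delta_j^2=2(\Id-\Phi)\qquad\text{strongly on }S^2_H.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi(x)=\sum_jk_jxk_j^*$. By selfadjointness, $\Phi(x)=\sum_jk_j^*xk_j$ for positive $x$ of finite rank, hence for all positive $x$ by monotone convergence. If $k=a+\ii b$ with $a,b$ selfadjoint, then $\frac12(kxk^*+k^*xk)=axa+bxb$. Averaging the two formulas gives the first assertion. For $x$ of finite rank, expanding the squares yields $\sum_j\norm{[a_j,x]}_2^2=2\la(\Id-\Phi)x,x\ra$. So the partial sums in \eqref{form} increase to $2(\Id-\Phi)$.
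\end{proof}

The next lemma will serve to normalize scalar phases. It says that the domain of the Dirichlet form contains a rank one projection, a fact which is also used in \cite{Das10}.

\begin{lemma}\label{Lemma-rank-one}
Let $(T_t)$ be a selfadjoint Markov semigroup on $\B(H)$. There are a rank one projection $e$ and a constant $C$ such that $\la(\Id-T_h)e,e\ra\leq Ch$ for all $h>0$.
\end{lemma}

\begin{proof}
Take a rank one projection $p$ and $r>0$ such that $x=T_r(p)$ satisfies $\norm{x-p}_2<\frac14$. By the spectral theorem on $S^2_H$, we have $\la(\Id-T_h)x,x\ra\leq h\sup_{\lambda\geq0}\lambda\e^{-2r\lambda}\leq h/r$. By the min-max principle, the positive compact operator $x$ has a simple eigenvalue larger than $\frac34$, and all its other eigenvalues are smaller than $\frac14$. Let $e$ be the top eigenprojection. Comparing matrix entries in an eigenbasis of $x$, we get $\norm{[a,e]}_2\leq2\norm{[a,x]}_2$ for all $a\in\B(H)$. Now \eqref{form}, applied to $T_h$, gives the result with $C=4/r$.
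\end{proof}

For a unitary $V\in\LL^\infty(\Omega)\otvn\B(H)$ and $\xi\in H$, we regard $V\xi$ as an element of $\LL^2(\Omega,H)$. The random variable $\norm{V\xi-\xi}^2=2\norm\xi^2-2\operatorname{Re}\la V\xi,\xi\ra$ depends on a single coefficient of $V$.

\begin{thm}\label{Th-main}
Let $H$ be a Hilbert space and $(T_t)_{t\geq0}$ a selfadjoint Markov semigroup on $\B(H)$. There is a classical L\'evy cocycle $(\LL^\infty(\Omega,\PP),\sigma,V)$, with $\sigma$ weak* continuous and $V$ strongly continuous, such that
\[
T_t(x)=\E(V_txV_t^*),\qquad t\geq0,\quad x\in\B(H).
\]
Consequently $U_t=\Ad(V_t)\sigma_t$ is a weak* continuous group of trace preserving $*$-automorphisms of the injective algebra $\LL^\infty(\Omega)\otvn\B(H)$, and $T_t=\E U_tJ$ with $J(x)=1\ot x$. Moreover, for any $\xi\in H$ and $\eps>0$,
\begin{equation}\label{no-jump}
\PP\big(\norm{V_t\xi-\xi}>\eps\big)=O(t^2)\qquad\text{as }t\to0^+.
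\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the cocycle.} Let $e$ and $C$ be given by Lemma \ref{Lemma-rank-one}, and let $\xi_0$ be a unit vector in the range of $e$. For $h>0$, let $a_j$ and $\delta_j$ be associated with $T_h$ by Lemma \ref{Lemma-Kraus}. Put $b_j=a_j-\la a_j\xi_0,\xi_0\ra1$. Then $\norm{b_j}\leq2$ and $\delta_j=[b_j,\cdot\,]$. Since $\norm{[a_j,e]}_2^2=2\norm{b_j\xi_0}^2$, formula \eqref{form} gives
\begin{equation}\label{energy}
\sum_j\norm{b_j\xi_0}^2=\la(\Id-T_h)e,e\ra\leq Ch.
\end{equation}

Let $F$ be a nonempty finite set of indices, let $\eta>0$, and write $i=(h,F,\eta)$. Let $V^i$ be the classical cocycle of Example \ref{Ex-Poisson}, with $\lambda=|F|/(h\eta^2)$ and with $u$ chosen uniformly from the $2|F|$ unitaries $\e^{\pm\ii\eta b_j}$, $j\in F$. By \eqref{Poisson}, it represents $(\e^{-tL_i})_{t\geq0}$, and $\E(V_t^i)=\e^{-tK_i}$, where
\[
L_i=\frac1{h\eta^2}\sum_{j\in F}\big(\Id-\cos(\eta\delta_j)\big),\qquad K_i=\frac1{h\eta^2}\sum_{j\in F}\big(1-\cos(\eta b_j)\big).
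\]
As $\eta\to0$, the operator $L_i$ tends in norm to $\frac1{2h}\sum_{j\in F}\delta_j^2$. As $F$ increases, this tends boundedly and strongly to $\frac1h(\Id-T_h)$. Together with \eqref{Hille}, these limits give a net of triples $i$, with $\eta_i\to0$, such that $\e^{-tL_i}\to T_t$ strongly on $S^2_H$ for every $t\geq0$. Proposition \ref{Prop-limit} provides an ultrafilter $\ul$ and a classical cocycle $V$ which represents $(T_t)$.

\emph{Step 2: continuity.} For $t\geq0$ and $\xi\in H$ we have
\begin{equation}\label{moment}
\E\norm{V^i_t\xi-\xi}^2=2\la(1-\e^{-tK_i})\xi,\xi\ra .
\end{equation}
Since $0\leq K_i\leq\frac1{2h}\sum_{j\in F}b_j^2$, the estimate \eqref{energy} bounds this quantity by $Ct$ when $\xi=\xi_0$. Passing to the limit, we obtain $\E\norm{V_t\xi_0-\xi_0}^2\leq Ct$.

Let $\xi$ be any unit vector, and put $x=\la\,\cdot\,,\xi_0\ra\xi$. Then $V_t\xi=(V_txV_t^*)V_t\xi_0$. Using \eqref{increment}, we get
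\[
\norm{V_t\xi-\xi}_{\LL^2(\Omega,H)}\leq\sqrt{Ct}+\norm{V_txV_t^*-x}_2\xrightarrow[t\to0^+]{}0 .
\]
For $s\leq t$, the vectors $V_t\xi-V_s\xi$ and $V_{t-s}\xi-\xi$ have the same norm in $\LL^2(\Omega,H)$. As $V_t$ commutes with $\LL^\infty(\Omega)$, it follows that $t\mapsto V_t$ is strongly continuous on $\R$.

Replace $\LL^\infty(\Omega)$ by the $\sigma$-invariant subalgebra generated by the coefficients of all the $V_{r,s}$. Since $\sigma_t(V_{r,s})=V_{r+t,s+t}$, the group $\sigma$ is now strongly continuous on $\LL^2(\Omega)$. So $\sigma$ and $U$ are implemented by strongly continuous families of unitaries, and both are weak* continuous.

\emph{Step 3: proof of \eqref{no-jump}.} Fix a unit vector $\xi$ and $\eps>0$. For a unitary $u$, put $\ell(u)=\norm{u\xi-\xi}$. Then $\ell(u^*)=\ell(u)$ and $\ell(uv)\leq\ell(u)+\ell(v)$. Choose $r>0$ with $\E\,\ell(V_r)^2<\eps^2/4$. The set of $i$ such that $\E\,\ell(V^i_r)^2<\eps^2/4$ and $2\eta_i\leq\eps$ belongs to $\ul$. Fix such an $i$.

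The process $(V^i_s)_{s\geq0}$ is a compound Poisson random walk, so it has the strong Markov property. Its jumps $u$ satisfy $\ell(u)\leq\eps$. Since \eqref{moment} increases with time, $\PP(\ell(V_s^i)>\eps)\leq\frac14$ for $0\leq s\leq r$. Put $m_t=\sup_{0\leq s\leq t}\ell(V_s^i)$. Stopping at the first time when $\ell(V^i_s)>2\eps$, as in Ottaviani's inequality, we get
\[
\tfrac34\,\PP(m_r>2\eps)\leq\PP\big(\ell(V_r^i)>\eps\big)\leq\tfrac14 .
\]

Let $0<t\leq r$ and $k=\lfloor r/t\rfloor\geq r/(2t)$. Put $\gamma=\PP(m_t>4\eps)$. On the event $\{m_r\leq2\eps\}$ we have $\ell(V^i_{s,s'})\leq4\eps$ for all $s,s'\in[0,r]$. The increments over $k$ consecutive intervals of length $t$ are independent, so $\frac23\leq(1-\gamma)^k$. Hence $\gamma\leq\frac1k\log\frac32\leq t/r$.

At the first time when $\ell(V^i_s)>4\eps$, we have $\ell(V^i_s)\leq5\eps$. By the strong Markov property, $\PP(m_t>9\eps)\leq\gamma^2\leq(t/r)^2$. Finally, the uniformly bounded variables $\ell(V^i_t)^2$ converge to $\ell(V_t)^2$ in moments along $\ul$, hence in law. Thus $\PP(\ell(V_t)>9\eps)\leq(t/r)^2$ for $0<t\leq r$.
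\end{proof}

\begin{remark}
Unital Schur multipliers on $\B(\LL^2(X))$ fix the maximal abelian algebra $\LL^\infty(X)$ pointwise. By \eqref{fixed}, $V_t$ then belongs to $\LL^\infty(\Omega)\otvn\LL^\infty(X)$. So we recover a dilation by random multiplication operators, as in \cite{Arh}, though without the explicit formula given there. By \cite[Theorem 3.4]{HaM11}, selfadjointness cannot be dropped from Theorem \ref{Th-main}.
\end{remark}

The following known results are used only for the next corollary. Let $H$ be separable. Let $(X_{s,t})_{s\leq t}$ be random unitaries on a Lebesgue probability space, stationary under a measure preserving flow and independent over non-overlapping intervals, with $X_{s,t}X_{r,s}=X_{r,t}$. Assume that $\PP(X_{0,t}\notin O)=o(t)$ for each strong neighbourhood $O$ of $1$. Then $X$ has a version with strongly continuous paths (\cite[Theorem 3(i)]{Bax84}, see \cite[Section 1]{Tsi98}). Moreover, by \cite[Theorem 1.6]{Tsi98}, there are at most countably many independent real Brownian motions, whose increments are stationary under the flow and generate on each interval the same $\sigma$-algebra as those of $X$.

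\begin{cor}\label{Cor-Gauss}
Suppose that $H$ is separable in Theorem \ref{Th-main}. Then $(V_t)$ is a Brownian motion in the unitary group, that is, a process with stationary independent increments and strongly continuous paths. The space $\Omega$ is generated by an $\LL^2_\R(\R,\mathcal K)$-isonormal process for a separable real Hilbert space $\mathcal K$, and $\sigma_t$ is the second quantization of the translation by $t$.
\end{cor}

\begin{proof}
By Step 2, the algebra $\LL^\infty(\Omega)$ is countably generated and $\sigma$ is continuous. So we may take $\Omega$ to be a Lebesgue space and $\sigma$ to come from a flow. By \eqref{no-jump}, the results above apply to $X_{s,t}=V_{s,t}^*$. The Wiener integrals against the Brownian motions form the isonormal process.
\end{proof}

\begin{cor}\label{Cor-atomic}
Let $M=\bigoplus_k\B(H_k)$, with the sum of the usual traces. Every selfadjoint Markov semigroup on $M$ has an injective dilation.
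\end{cor}

\begin{proof}
Let $H=\bigoplus_kH_k$, and let $E_M$ be the trace preserving conditional expectation of $\B(H)$ onto $M$. By Theorem \ref{Th-main}, a classical cocycle represents the selfadjoint Markov semigroup
\[
\exp\big(-\tfrac th(\Id-T_hE_M)\big)=\exp\big(-\tfrac th(\Id-T_h)\big)E_M+\e^{-t/h}(\Id-E_M).
\]
As $h\to0$, these maps tend strongly to $T_tE_M$ if $t>0$, and they equal $\Id$ if $t=0$. Proposition \ref{Prop-limit} needs no continuity in $t$, so it applies. We conclude with Lemma \ref{Lemma-dilation}.
\end{proof}

\section{Markov dilations of selfadjoint Markov semigroups}\label{sec-Markov}

The next statement extends \cite[Theorems 6.1 and 6.2]{Arh}.

\begin{thm}\label{Th-Markov}
In the situation of Theorem \ref{Th-main}, put $\pi_t=U_tJ$. Let $N_{s]}$ and $N_{[s}$ be the subalgebras of $\LL^\infty(\Omega)\otvn\B(H)$ generated by the $\pi_r(\B(H))$ with $r\leq s$ and with $r\geq s$ respectively. The trace preserving conditional expectations onto these algebras satisfy
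\[
\E_{s]}\pi_t=\pi_sT_{t-s}\quad(s\leq t),\qquad\qquad\E_{[s}\pi_t=\pi_sT_{s-t}\quad(t\leq s).
\]
\end{thm}

\begin{proof}
The expectations exist because both algebras contain $\pi_s(\B(H))$, on which the trace is semifinite. Conjugating by $U_s$, we may suppose that $s=0$.

Let $t\geq0$. The element $\pi_t(x)$ lies in $\cA_+\otvn\B(H)$. By independence, its conditional expectation onto $\cA_-\otvn\B(H)$ is $1\ot\E\pi_t(x)=\pi_0(T_tx)$. This element belongs to $N_{0]}$, which is contained in $\cA_-\otvn\B(H)$. The first formula follows.

By \eqref{two-point} and selfadjointness, we also have $\E\pi_{-t}(x)=T_t(x)$. Exchanging $\cA_+$ and $\cA_-$ gives the second formula.
\end{proof}

\section{Markov semigroups without injective dilation}\label{sec-counter}

Let $q$ be a nonzero projection of finite trace in $(M,\tau)$. Let $A$ be a unital von Neumann subalgebra of $qMq$, with trace preserving conditional expectation $E_A$. The map $x\mapsto E_A(qxq)+(1-q)x(1-q)$ is a trace preserving conditional expectation on $M$. Hence
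\begin{equation}\label{TA}
T^A_t(x)=\e^{-t}x+(1-\e^{-t})\big(E_A(qxq)+(1-q)x(1-q)\big)
\end{equation}
defines a norm continuous selfadjoint Markov semigroup. All our counterexamples have this form.

The idea is to let the generators of a non-amenable group act on $A$ in orthogonal corners of $M$. A dilation fixes $A$ and makes these corners overlap. We detect this with a variant of Connes' hypertrace argument \cite{Con76}.

For a countably infinite group $G$, let $A_G=\LL^\infty(\{0,1\}^G)$, with the uniform product measure and the Bernoulli action. This action is essentially free. For $f\in\ell^\infty(G)$, put $(g\cdot f)(h)=f(g^{-1}h)$.

\begin{lemma}\label{Lemma-hypertrace}
Let $P$ be an injective tracial algebra containing $A_G$ as a unital von Neumann subalgebra. Put $P_g=\{v\in P:va=g(a)v\text{ for all }a\in A_G\}$, and let $Q$ be the von Neumann algebra generated by these spaces. There are a state $\varphi$ on $\B(\LL^2(Q))$ extending the trace of $Q$, and a unital $*$-homomorphism $f\mapsto\hat f$ from $\ell^\infty(G)$ to $\B(\LL^2(Q))$ whose range commutes with $P_1$, such that
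\begin{equation}\label{invariance}
\varphi(v^*v\hat f)=\varphi\big(vv^*\,\widehat{g\cdot f}\big),\qquad v\in P_g,\quad f\in\ell^\infty(G).
\end{equation}
\end{lemma}

\begin{proof}
We have $P_gP_h\subset P_{gh}$ and $P_g^*=P_{g^{-1}}$. If $v\in P_g$ and $g\neq1$, its conditional expectation $b$ onto $A_G$ satisfies $ba=g(a)b$ for all $a$. By freeness $b=0$, so $v$ has trace zero. Thus $\LL^2(Q)$ is the orthogonal sum of the closures of the $P_g$. Let $\hat f$ act on $\overline{P_g}$ as the scalar $f(g)$. Then $v\hat f=\widehat{g\cdot f}\,v$ for $v\in P_g$.

As a subalgebra of an injective tracial algebra, $Q$ is injective. Let $\varphi$ be the composition of its trace with a conditional expectation $\B(\LL^2(Q))\to Q$. Then $\varphi(xy)=\varphi(yx)$ for $x\in Q$ and $y\in\B(\LL^2(Q))$. Hence $\varphi(v^*v\hat f)=\varphi(v\hat fv^*)=\varphi(\widehat{g\cdot f}\,vv^*)$, which is \eqref{invariance}.
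\end{proof}

\begin{thm}\label{Th-counter}
Suppose that $(M,\tau)$ has a direct summand which is diffuse and not commutative.
\begin{enumerate}
\item Some norm continuous selfadjoint Markov semigroup $(T_t)$ on $M$ has no injective dilation. In fact, no sequence $(\pi_k)_{k\geq0}$ of embeddings of $M$ in an injective algebra satisfies \eqref{two-point} at integer times. So there is no Markov dilation in an injective algebra either.
\item If $M=\LL^\infty([0,1])\ot\mathrm{M}_2$ with its usual tracial state, the semigroup can be chosen so that each $T_t$ is factorizable through a hyperfinite tracial algebra.
\item If $M$ has a direct summand of type $\mathrm{II}$, the semigroup can be chosen so that no $T_t$ with $t>0$ is factorizable through an injective algebra.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $G=\Z_2*\Z_2*\Z_2$, with generators $s_1,s_2,s_3$. This group is not amenable. Put $A=A_G$ and $M_j=A\rtimes\la s_j\ra$. Let $M_0=M_1\oplus M_2\oplus M_3$, with the average of the three canonical traces, and embed $A$ diagonally in $M_0$. Denote by $z_j$ the unit of $M_j$ and by $v_j\in M_j$ the element implementing $s_j$. Then
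\[
v_j^*v_j=v_jv_j^*=z_j,\qquad v_ja=s_j(a)v_j\quad(a\in A),\qquad E_A(z_j)=\tfrac13 .
\]
Since $s_j$ is a free involution, each $M_j$ is isomorphic to $\LL^\infty([0,1])\ot\mathrm{M}_2$ as a tracial algebra. Hence so is $M_0$.

The given summand of $M$ contains two nonzero orthogonal equivalent projections of finite trace. Let $q$ be their sum, and rescale the trace so that $\tau(q)=1$. Then $qMq=D\ot\mathrm{M}_2$ with $D$ diffuse, so $M_0$ embeds in $qMq$. Let $T=T^A$ as in \eqref{TA}.

Suppose that $\pi_k\colon M\to N$ satisfy \eqref{two-point} with $N$ injective. For $a\in A$, this identity gives $\norm{\pi_k(a)-\pi_0(a)}_2=0$. Identify $A$ with $\pi_0(A)$, and apply Lemma \ref{Lemma-hypertrace} to $P=\pi_0(q)N\pi_0(q)$. Since $\pi_k(v_j)\in P_{s_j}$, averaging \eqref{invariance} over $k$ gives
\begin{equation}\label{average}
\varphi(y_n\hat f)=\varphi\big(y_n\,\widehat{s_j\cdot f}\big),\qquad\text{where }y_n=\frac3n\sum_{k=1}^n\pi_k(z_j).
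\end{equation}
The element $w=3z_j-q$ satisfies $T_t(w)=\e^{-t}w$. By \eqref{two-point},
\[
\norm{y_n-1_P}_2^2=\frac{\norm w_2^2}{n^2}\sum_{k,l=1}^n\e^{-|k-l|}\xrightarrow[n\to\infty]{}0 .
\]
The Cauchy--Schwarz inequality gives $|\varphi((y_n-1_P)\hat f)|\leq\norm{y_n-1_P}_2\norm f_\infty$. Passing to the limit in \eqref{average}, we obtain $\varphi(\hat f)=\varphi(\widehat{s_j\cdot f})$ for $j=1,2,3$. So $f\mapsto\varphi(\hat f)$ is an invariant mean on $G$, which is impossible.

2. Take $M=M_0$ and $q=1$ above. For $1\leq i,j\leq3$, let the infinite dihedral group $\Z_2*\Z_2$ act on $A$ by sending its two generators to $s_i$ and $s_j$. This group is amenable, so the crossed product $N_{ij}$ is hyperfinite. The two free factors give embeddings $\iota_{ij}\colon M_i\to N_{ij}$ and $\kappa_{ij}\colon M_j\to N_{ij}$. If $E_i\colon M_i\to A$ denotes the canonical expectation, then
\[
\tau_{N_{ij}}\big(\iota_{ij}(x)\kappa_{ij}(y)\big)=\tau_A\big(E_i(x)E_j(y)\big).
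\]
For $t>0$, equip $N=M\oplus\bigoplus_{i,j}N_{ij}$ with the tracial state giving weight $\e^{-t}$ to $M$ and $(1-\e^{-t})/9$ to each $N_{ij}$. For $x=(x_1,x_2,x_3)\in M$, put
\[
J_0(x)=x\oplus(\iota_{ij}(x_i))_{i,j},\qquad J_1(x)=x\oplus(\kappa_{ij}(x_j))_{i,j}.
\]
These maps are embeddings. Since $E_A(x)=\frac13\sum_iE_i(x_i)$, we get
\[
\tau_N\big(J_0(x)J_1(y)\big)=\e^{-t}\tau(xy)+(1-\e^{-t})\tau\big(E_A(x)E_A(y)\big)=\tau\big(xT_t(y)\big).
\]
Thus $T_t=J_0^*J_1$.

3. Now let $G$ be the free group on $s_1,s_2$, and let $A=A_G$. Both algebras $M_j=A\rtimes\la s_j\ra$ are copies of the hyperfinite $\mathrm{II}_1$ factor. Let $q$ be a nonzero projection of finite trace in the type II summand, and rescale so that $\tau(q)=1$. Then $M_1\oplus M_2$, with equal weights, embeds in $qMq$. Define $z_j$, $v_j$ and $T=T^A$ as before.

Suppose that $T_t=J_0^*J_1$ for some $t>0$, with $N$ injective. Again $J_0=J_1$ on $A$, and we apply Lemma \ref{Lemma-hypertrace} to $P=J_0(q)NJ_0(q)$. Let $k\in\{0,1\}$. The positive functional $f\mapsto\varphi(J_k(z_j)\hat f)$ is invariant under $s_j$. Let $W_j$ be the set of reduced words which do not begin with $s_j^{\pm1}$. The sets $s_j^nW_j$, $n\in\Z$, are disjoint, so this functional vanishes at $1_{W_j}$.

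Put $p=\widehat{1_{G\setminus W_1}}$. Since $G\setminus W_1\subset W_2$, we obtain
\[
\varphi\big((J_k(z_1)-p)^2\big)=\varphi\big(J_k(z_1)(1-p)\big)+\varphi\big(J_k(z_2)p\big)=0,\qquad k=0,1.
\]
It follows that $\norm{J_0(z_1)-J_1(z_1)}_2=0$, so $J_0(z_1)J_1(z_2)=0$. But this product has trace $\tau(z_1T_t(z_2))=(1-\e^{-t})/4>0$, a contradiction.
\end{proof}

\begin{remark}
Parts 1 and 2 answer the question following \cite[Remark 3.10]{Arh19}. The dilations considered there may preserve a non-tracial state $\psi$ on $N$, with $J$ intertwining the modular groups. This makes no difference here. All the algebras $U_tJ(M)$ lie in the centralizer of $\psi$, which is a tracial algebra and is injective if $N$ is.
\end{remark}

Essentially commutative dilations impose a stronger restriction on $M$.

\begin{prop}\label{Prop-ess}
Suppose that $(M,\tau)$ is neither commutative nor a factor of type $\mathrm I$. Then for a suitable $q$, the semigroup $T=T^{\mathbb Cq}$ has no essentially commutative dilation.
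\end{prop}

\begin{proof}
Fix $t>0$. Suppose first that $M$ is not a factor. Choose a central projection $z\neq1$ with $zM$ not commutative. Choose projections of finite trace $e\leq z$ and $f\leq1-z$, with $e$ not central and $f\neq0$. For $q=e+f$ we find
\[
zT_t(z)=z-(1-\e^{-t})\frac{\tau(f)}{\tau(q)}\,e,
\]
so $T_t(z)$ is not central. In an essentially commutative dilation, $J(z)$ would be central in $N$. The same would hold for $U_tJ(z)$, and $\E U_tJ(z)$ would be central in $M$.

Suppose now that $M$ is a factor of type II. Take $q\neq0,1$ of finite trace, and assume that there is a dilation on $Z\otvn M$. By \eqref{fixed}, $\pi_t=\pi_0$ on $(1-q)M(1-q)$. Choose partial isometries $w_k\in M$ with $w_k^*w_k\leq1-q$ and $\sum_kw_kw_k^*=1$. Then $u=\sum_k\pi_t(w_k)\pi_0(w_k^*)$ is unitary and $\pi_t=\Ad(u)\pi_0$. Expanding $u$ along an orthonormal basis of $\LL^2(Z)$ gives $T_t(x)=\sum_ju_jxu_j^*$ with $u_j\in M$. Put $c_j=qu_jq$. For any projection $f\leq q$,
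\begin{equation}\label{small}
\sum_j(q-f)c_jfc_j^*(q-f)=(1-\e^{-t})\frac{\tau(f)}{\tau(q)}(q-f).
\end{equation}
Suppose that $(q-g)c_jg\neq0$ for some projection $g\leq q$. This operator is bounded below by some $\kappa>0$ on a nonzero projection $g'\leq g$ of $M$. Then $\norm{(q-f)c_jf}\geq\kappa$ for all nonzero projections $f\leq g'$. This contradicts \eqref{small} when $\tau(f)$ is small. Hence the left-hand side of \eqref{small} is always zero, which is false if $0\neq f\neq q$.
\end{proof}

Combining Theorem \ref{Th-main}, Corollary \ref{Cor-atomic}, Theorem \ref{Th-counter} and Proposition \ref{Prop-ess}, we obtain the following classification.

\begin{cor}\label{Cor-class}
Let $M$ be a semifinite von Neumann algebra.
\begin{enumerate}
\item Suppose that $M$ is not commutative, and fix a trace. All selfadjoint Markov semigroups on $M$ have essentially commutative dilations if and only if $M$ is a factor of type $\mathrm I$.
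\item Suppose that $M$ has no diffuse commutative direct summand. There is a trace on $M$ for which all selfadjoint Markov semigroups have injective dilations if and only if $M$ is a direct sum of factors of type $\mathrm I$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not know whether Corollary \ref{Cor-atomic} holds for every trace on $\bigoplus_k\B(H_k)$, or after adding a diffuse commutative summand.
\end{remark}

\section{An application to functional calculus}\label{sec-appl}

For an operator space $E$, let $S^p_H(E)$ be the vector-valued Schatten space of \cite{Pis98}. We use the theorem of Hieber and Pr\"uss \cite{HiP98}: the negative generator of a bounded strongly continuous group on a UMD space has a bounded $\mathrm H^\infty(\Sigma_\theta)$ functional calculus for every $\theta>\frac\pi2$.

\begin{thm}
Let $(T_t)$ be a selfadjoint Markov semigroup on $\B(H)$, with $H$ separable. Let $1<p<\infty$, and let $E$ be an operator space such that $S^p_H(E)$ is UMD. Then $(T_t\ot\Id_E)$ extends to a strongly continuous contraction semigroup on $S^p_H(E)$. Its negative generator has a bounded $\mathrm H^\infty(\Sigma_\theta)$ functional calculus for every $\theta>\frac\pi2$.
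\end{thm}

\begin{proof}
The formula $\rho(u)=\Ad(u)\ot\Id_E$ defines a strongly continuous isometric representation of the unitary group on $S^p_H(E)$. Take $V$ and $\sigma$ from Theorem \ref{Th-main}. The maps $f\mapsto\rho(V_t)(\sigma_t\ot\Id)(f)$ form a strongly continuous group of isometries of the UMD space $\LL^p(\Omega,S^p_H(E))$. Composing with the inclusion of the constant functions and with the expectation gives $T_t\ot\Id_E$. By the Laplace transform, the same factorization holds for the resolvents, and hence for the functional calculus. The theorem of Hieber and Pr\"uss completes the proof.
\end{proof}

\end{document}
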